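\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Z{\mathbb Z}
\def\Im{\operatorname{Im}}
\def\sw{\operatorname{sw}}
\def\Diff{\operatorname{Diff}}
\def\Leg{\operatorname{Leg}}
\def\FLeg{\operatorname{FLeg}}
\def\CC{\mathcal C}
\def\PP{\mathcal P}
\def\KK{\mathcal K}

\begin{document}

\title[Legendrian Knots without a Fixed Overtwisted Disk]{The Botany of Legendrian Knots without a Fixed Overtwisted Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
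Fix a knot type in a closed $3$-manifold $M$. We prove that, for all contact structures outside finitely many Euler classes, the space of its Legendrian representatives is weakly homotopy equivalent to the space of representatives transverse to a coorienting vector field $V$. Looseness is not assumed and no overtwisted disk is fixed. By work of Cahn and Chernov, the components of the latter space are governed by the homology classes that self-isotopies of the knot sweep out. We compute these classes for all knots in irreducible manifolds and for hyperbolic knots in all manifolds, up to a factor bounded by the order of a symmetry group. It follows that nonsimple knot types exist precisely when the Euler class is nonzero on a singular torus and $M$ is not the $3$-torus. It also follows that every positive integer is the number of Legendrian knots with some fixed generalized classical invariants, which answers a question of Cahn and Chernov.
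\end{abstract}

\maketitle

\section{Introduction}

In this paper $M$ is a closed, connected, oriented, smooth $3$-manifold. Plane fields are cooriented and contact structures are positive. Given a nowhere-zero vector field $V$, we write $e\in H^2(M;\Z)$ for the Euler class of $V^\perp$. When a contact structure $\xi$ is present, $V$ and the metric are chosen so that $\xi=V^\perp$. A Legendrian knot is \emph{loose} if its complement is overtwisted. A curve is \emph{$V$-transverse} if its velocity is nowhere a multiple of $V$. In the contact setting, $V$-transverse knots are the pseudo-Legendrian knots of Benedetti and Petronio \cite{BP}.

Cahn and Chernov \cite{CC} posed the \emph{generalized botany problem}: list the Legendrian isotopy classes that lie in a given framed isotopy class and a given homotopy class of Legendrian immersions. Extending work of Dymara \cite{Dy} and Ding--Geiges \cite{DG}, they approached it in two steps. First, two Legendrian knots that avoid a common overtwisted disk are Legendrian isotopic once they are isotopic as $V$-transverse knots. Second, the number $\nu(K,V)$ of $V$-transverse isotopy classes that share the framed isotopy class and the $V$-transverse homotopy class of $K$ equals the index of $\Im\bar i_V$ in $\Im\bar h_V$. Here $\bar i_V$ and $\bar h_V$ evaluate $e/2$ on the tori swept out by framed self-isotopies and framed self-homotopies of $K$. A framed knot type is \emph{simple} if $\nu=1$.

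Each step leaves a problem open. The first requires a common overtwisted disk, and Vogel \cite{Vo} showed that this requirement cannot always be dropped. (See Cavallo \cite{Ca} for a weaker hypothesis on the disks in rational homology spheres, and Etnyre \cite{Et} for the classification up to contactomorphism.) The second requires knowing $\Im\bar i_V$, which depends on the fundamental group of the space of knots. In \cite{CC} it is found only when $\bar h_V=0$ and in a few families of examples. We address both problems.

Let $A\subset M$ be a link, possibly empty. We say that $e$ \emph{dominates} $A$ if some closed, connected, oriented, embedded surface $S$ transverse to $A$ satisfies
\begin{equation}\label{dom.eq}
|e(S)|>\max\{0,\;2\,\#(S\cap A)-\chi(S)\}.
\end{equation}
Finitely many such surfaces generate $H_2(M)$, so a given link is dominated by all but finitely many classes $e$. A class dominates the empty link exactly when it violates the Thurston--Eliashberg inequality for closed surfaces.

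Our first result is a complete $h$-principle with no hypothesis on the Legendrian knots themselves.

\begin{customthm}{1}[cf. Theorems \ref{contact.thm} and \ref{full.thm}]
Let $\KK$ be a smooth knot or link type in $(M,\xi)$ that is dominated by $e$. Then the inclusion of the space of Legendrian embeddings of type $\KK$ into the space of $V$-transverse embeddings of type $\KK$ is a weak homotopy equivalence. So is the inclusion of the space of contact structures with Euler class $e$ into the space of plane fields with Euler class $e$.
\end{customthm}

For hyperbolic knots in hyperbolic manifolds this yields the homotopy type explicitly (Corollary \ref{type.cor}). For isotopy classes of loose knots, a hypothesis independent of the knot suffices.

\begin{customthm}{2}[cf. Theorem \ref{loose.thm}]
Suppose that $e$ dominates the empty link. This holds whenever some framed knot type in $(M,V)$ is nonsimple. Then every $V$-transverse isotopy class contains exactly one Legendrian isotopy class of loose knots.
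\end{customthm}

The proofs apply Eliashberg's theorem \cite{E89} while passing from one overtwisted disk to a disjoint one as the parameter varies. This technique appears in the work of Vogel \cite{Vo}, Taylor \cite{Ta}, Fern\'andez \cite{Fe}, and Farias--Fern\'andez--Presas--S\'anchez-Arellano \cite{FFPS}. The closest earlier results are those of Fern\'andez, who proves complete $h$-principles for a subclass of overtwisted structures and a subclass of loose knots. Inequality \eqref{dom.eq} supplies enough disjoint disks for \emph{every} family at once, so no subclass has to be singled out.

Next we turn to the count. Let $I(K)\subset H_2(M)$ be the group of classes swept out by self-isotopies of $K$. If a knot isotopic to $K$ lies in a codimension zero submanifold with a circle action, then the action provides a self-isotopy. Let $R(K)\subset I(K)$ be the subgroup generated by the classes obtained in this way.

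\begin{customthm}{3}[cf. Theorem \ref{irr.thm}]
Let $K$ be any knot in an irreducible manifold $M$. Then
$$n\,I(K)\subset R(K)\subset I(K).$$
Here $n$ is the number of orientation-preserving isometries of one distinguished JSJ piece of the exterior of $K$ if that piece is hyperbolic, and $n=1$ otherwise.
\end{customthm}

In reducible manifolds there is another source of self-isotopies, available to every knot. Write $M=M_0\#r(S^1\times S^2)$ with $r$ maximal, and let $S_1,\dots,S_r$ be the nonseparating spheres of the last $r$ summands.

\begin{customthm}{4}[cf. Proposition \ref{flux.prop} and Theorem \ref{hyp.thm}]
Let $K\subset M$ be a knot whose exterior is hyperbolic with $n$ orientation-preserving isometries. Then $n\,I(K)\subset F(K)\subset I(K)$, where $F(K)$ is generated by
\begin{enumerate}
\item the classes that $K$ sweeps out under circle actions on $M$, if $M$ is aspherical;
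\item the classes $(K\cdot S_i)[S_j]-(K\cdot S_j)[S_i]$, if $M$ is not aspherical.
\end{enumerate}
\end{customthm}

For example, let $M=\#r(S^1\times S^2)$, $a_i=K\cdot S_i$ and $e(S_i)=2c_i$, with $e\ne0$ and $n=1$. Then the number of loose Legendrian knots with the generalized classical invariants of $K$ is $\gcd_{i,j}(a_ic_j-a_jc_i)/\gcd_i(c_i)$, where the value $0$ is read as infinity.

Cahn and Chernov gave three sufficient conditions for all knot types to be simple. We obtain a necessary and sufficient one.

\begin{customcor}{5}[cf. Theorem \ref{iff.thm}]
All framed knot types in $(M,V)$ are simple if and only if $M=T^3$ or $e$ vanishes on every class represented by a map of a torus. Otherwise $\nu(K,V)=\infty$ for some hyperbolic knot $K$.
\end{customcor}

They also asked whether $\nu$ can take values other than $1$ and $\infty$.

\begin{customcor}{6}[cf. Theorem \ref{index.thm} and Corollary \ref{count.cor}]
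Let $M$ be the product of a circle and a closed oriented surface of genus at least $2$. There is a knot type $\KK$ in $M$ with the following property. For each $m\in\{1,2,\dots,\infty\}$ there is a contact structure in which every Legendrian knot of type $\KK$ shares its framed isotopy class and its Legendrian homotopy class with exactly $m$ Legendrian isotopy classes, its own included.
\end{customcor}

These results fall short of a solution of the botany problem in every contact manifold. Theorems 1 and 2 do not cover Euler classes that satisfy the Thurston--Eliashberg inequality. In particular they say nothing about tight structures or about rational homology spheres, and Vogel's example shows that some restriction is necessary. We also do not compute $I(K)$ for nonhyperbolic knots in reducible manifolds.

Section \ref{swept.sec} fixes notation, and Section \ref{loops.sec} constructs the self-isotopies that we need. Theorems 4 and 3 are proved in Sections \ref{hyp.sec} and \ref{irr.sec} and applied in Section \ref{simple.sec}. Sections \ref{contact.sec} and \ref{leg.sec} contain the proofs of Theorems 1 and 2. The known $h$-principles that we use are stated in the appendix.

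\section{Swept Classes and the Kink-Cancelling Homomorphisms}\label{swept.sec}

A loop $a$ in the space of maps $S^1\to M$ is a map of a torus. We write $\sw(a)\in H_2(M)$ for the image of the fundamental class. Let $H(K)$ be the group of all classes $\sw(a)$ with $a$ based at the knot $K$. Then $I(K)\subset H(K)$ is the subgroup coming from loops of embeddings. Recall that $H_2(M)$ is torsion-free.

The maps $\bar h_V$ and $\bar i_V$ send a loop $a$ of framed immersions, respectively framed knots, to $\frac12e(\sw(a))$.

\begin{thm}[Cahn--Chernov {\cite[Theorem 2 and Corollary 3]{CC}}]\label{cc.thm}
The $V$-transverse isotopy classes in a framed isotopy class form a torsor over $\Z/\Im\bar i_V$. Moreover $\nu(K,V)$ is the index of $\Im\bar i_V$ in $\Im\bar h_V$.
\end{thm}

\begin{lem}\label{framed.lem}
If $M$ is irreducible or the exterior of $K$ is hyperbolic, then $\nu(K,V)$ is the index of $e(I(K))$ in $e(H(K))$.
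\end{lem}

\begin{proof}
A generic loop of maps consists of immersions. Transporting a framing along it changes the framing by an even number of twists \cite[Section 3]{CC}. Passing through a small kink is a loop of immersions that adds two twists and sweeps out zero. Hence $\Im\bar h_V=\frac12e(H(K))$.

If a loop of knots changed the framing, then $K$ would have finitely many framings up to isotopy. By \cite{CCS}, $K$ would then meet a sphere transversely in one point. Such a sphere is nonseparating and compresses the boundary of the exterior, contrary to either hypothesis. Hence $\Im\bar i_V=\frac12e(I(K))$.
\end{proof}

An \emph{ambient isotopy} is a path $\phi_t$ in $\Diff(M)$ with $\phi_0=\mathrm{id}$. Every loop of knots $a$ is covered by one with $\phi_1\circ K=K$. The loop $a^n$ is then covered by one that ends at $\phi_1^n$.

\begin{lem}\label{solid.lem}
Let $U\subset M$ be a solid torus containing $K$, and let $\phi_t$ cover a loop $a$ at $K$, with $\phi_1(U)=U$. Let $\psi_t$ be the path $\phi_t$ followed by a path of diffeomorphisms that preserve $U$. Let $c$ be a loop in $U$ with $\psi_1\circ c=c$ and $[K]=w[c]$ in $H_1(U)$. Then $\sw(a)=w\cdot\sw(\psi_t\circ c)$.
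\end{lem}

\begin{proof}
The track of a $1$-cycle of $U$ under $\phi_t$ is a relative $2$-cycle. This defines a homomorphism $H_1(U)\to H_2(M,U)$, and $\psi_t$ defines the same one. So the equality holds in $H_2(M,U)$. The map $H_2(M)\to H_2(M,U)$ is injective because $H_2(U)=0$.
\end{proof}

If $\phi_1(y)=y$, the \emph{trace} of $y$ is the class $\tau\in\pi_1(M,y)$ of the loop $\phi_t(y)$. It commutes with every loop at $y$ that $\phi_1$ fixes pointwise.

When $M$ is aspherical, two commuting elements $g,\tau\in\pi_1(M)$ determine a map of a torus up to homotopy. We denote its homology class by $g\wedge\tau$. It is additive in each variable, and it vanishes if $g$ and $\tau$ have nonzero powers in a common cyclic group.

Finally, the \emph{spherical classes}, meaning the image of $\pi_2(M)$ in $H_2(M)$, are freely generated by $[S_1],\dots,[S_r]$. They all belong to $H(K)$, since a short arc of $K$ can be homotoped around any singular sphere.

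\section{Some special loops in the space of knots}\label{loops.sec}

\subsection{Rotation loops}
We use the following form of the Seifert fiber space theorem \cite{Wa67,CJ,Ga92}; see \cite{Ja} for the fundamental groups of Seifert manifolds.

\begin{thm}\label{center.thm}
Let $N$ be a compact, connected, oriented, irreducible, aspherical $3$-manifold whose boundary is empty or consists of incompressible tori. Then every central element of $\pi_1(N)$ is the class of an orbit of a circle action on $N$, not necessarily effective. The center is cyclic unless $N$ is $T^3$ or $T^2\times[0,1]$.
\end{thm}

\subsection{Loops of diffeomorphisms}
A loop $\lambda_t$ in $\Diff(M)$ based at the identity defines a homomorphism
$$\Phi_\lambda:H_1(M)\to H_2(M),\qquad [c]\mapsto\sw(\lambda_t\circ c).$$
Let $F(K)\subset I(K)$ be the group of all the classes $\Phi_\lambda[K]$.

\begin{lem}\label{alt.lem}
For all $x,y\in H_1(M)$ we have $x\cdot\Phi_\lambda(y)=-y\cdot\Phi_\lambda(x)$.
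\end{lem}

\begin{proof}
The diffeomorphism $(p,t)\mapsto(\lambda_t(p),t)$ of $M\times S^1$ sends the class $x\times S^1$ to $x\times S^1+\Phi_\lambda(x)$. It preserves the intersection form. That form is symmetric, and it vanishes on each of the subgroups $H_1(M)\times S^1$ and $H_2(M)$.
\end{proof}

\subsection{Barbell loops}
The next construction is a three-dimensional, one-parameter version of the barbell diffeomorphism of Budney and Gabai \cite{BG}.

\begin{lem}\label{barbell.lem}
For $i\ne j$ there is a loop $\lambda$ with $\Phi_\lambda(x)=(x\cdot S_i)[S_j]-(x\cdot S_j)[S_i]$.
\end{lem}

\begin{proof}
Let $B\subset\mathbb R^3$ be the ball of radius $2$. Let $B_1$ and $B_2$ be small balls centered at $0$ and at a unit vector $u_0$. Choose a map $u:(D^2,\partial D^2)\to(S^2,u_0)$ of degree one. By isotopy extension there are diffeomorphisms $f_z$ of $B$, for $z\in D^2$, that are the identity near $\partial B\cup B_1$ and the translation by $u(z)-u_0$ near $B_2$. We may take $f_z=\mathrm{id}$ at one point of $\partial D^2$. For $z\in\partial D^2$ we get a loop of diffeomorphisms of $W=B\setminus\operatorname{int}(B_1\cup B_2)$ supported in the interior.

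Let $b\subset W$ be an arc from $\partial B$ to $\partial B_2$. The $3$-chain $(z,s)\mapsto f_z(b(s))$ misses $0$. Its boundary consists of the cycle that $b$ sweeps out under the loop and a sphere that surrounds $0$ once. So the class swept out by $b$ in $H_2(W)=\Z[\partial B_1]\oplus\Z[\partial B_2]$ has first coefficient $\pm1$.

Identify $W$ with a regular neighborhood of $S_i$, $S_j$ and an arc joining them, so that $\partial B_1$ is parallel to $S_i$ and $\partial B_2$ to $S_j$. Extend the loop by the identity to get $\lambda$. Then $\Phi_\lambda$ takes values in the span of $[S_i]$ and $[S_j]$. By Lemma \ref{alt.lem} it is therefore a multiple of the homomorphism in the statement. There is a closed curve that meets $W$ exactly in $b$. Evaluating on it shows that the multiple is $\pm1$. Reverse $\lambda$ if necessary.
\end{proof}

\begin{prop}\label{flux.prop}
If $M$ is aspherical, then $F(K)$ consists of the classes $[K]\wedge z$ with $z$ central in $\pi_1(M)$, and each is swept out by a circle action on $M$. Otherwise $F(K)$ is generated by the classes $(K\cdot S_i)[S_j]-(K\cdot S_j)[S_i]$.
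\end{prop}

\begin{proof}
The trace of a point under a loop $\lambda$ is central. With Theorem \ref{center.thm} this settles the aspherical case.

In the remaining cases all values of $\Phi_\lambda$ are spherical. Indeed, if $\pi_1(M)$ is finite or $M=S^1\times S^2$, then all of $H_2(M)$ is spherical. Otherwise $\pi_1(M)$ is a nontrivial free product, so the trace is trivial. A torus that is null-homotopic on one circle factor represents a spherical class.

By Lemma \ref{alt.lem}, the form $x\cdot\Phi_\lambda(y)$ is alternating and depends only on the intersection numbers of $x$ and $y$ with the spheres $S_i$. These numbers can be prescribed arbitrarily. Hence $\Phi_\lambda$ is an integer combination of the homomorphisms realized in Lemma \ref{barbell.lem}.
\end{proof}

\section{Knots with Hyperbolic Exterior}\label{hyp.sec}

By the theorems of Waldhausen \cite{Wa68} and Mostow--Prasad, the mapping class group of a compact $3$-manifold with nonempty toral boundary and finite volume hyperbolic interior is its finite isometry group. Isotopies are allowed to move the boundary.

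\begin{thm}\label{hyp.thm}
Suppose that the exterior $X$ of $K$ is hyperbolic and has $n$ orientation-preserving isometries. Then $n\,I(K)\subset F(K)\subset I(K)$.
\end{thm}

\begin{proof}
Cover a loop of knots $a$ by an ambient isotopy such that $\phi_1$ preserves the tubular neighborhood $U$ of $K$. Then $\phi_1^n$ is isotopic, through diffeomorphisms preserving $U$, to a map that is the identity on $X$. A diffeomorphism of a solid torus that fixes the boundary is isotopic to the identity relative to the boundary. So the ambient isotopy covering $a^n$ closes up to a loop $\lambda$ through diffeomorphisms preserving $U$. Lemma \ref{solid.lem} gives $n\sw(a)=\Phi_\lambda[K]$.
\end{proof}

\section{Knots in Irreducible Manifolds}\label{irr.sec}

Let $M$ be irreducible and put $G=\pi_1(M)$. If $G$ is finite, then $H_2(M)=0$. If $G$ is infinite, then $M$ is aspherical, and $H(K)=0$ for null-homotopic $K$. In these cases $I(K)=0$ and we put $n=1$.

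From now on $M$ is aspherical and $K$ is not null-homotopic. Then $G$ is torsion-free and not free. The exterior $X$ of $K$ is irreducible and has incompressible boundary. As in Hatcher's work on spaces of knots in $S^3$ \cite{Ha99}, we study self-isotopies through the JSJ decomposition of $X$.

\begin{lem}\label{tori.lem}
Each JSJ torus of $X$ either
\begin{enumerate}
\item is incompressible in $M$, or
\item bounds a solid torus that contains $K$, or
\item bounds a submanifold that lies in a ball and is disjoint from $K$.
\end{enumerate}
The solid tori in $(2)$ are nested.
\end{lem}

\begin{proof}
A compressible torus in an irreducible manifold bounds a solid torus or lies in a ball. In the first case the solid torus contains $K$, since the torus is incompressible in $X$. In the second case the torus bounds a region of the ball, and this region cannot contain $K$.

Let $U$ and $U'$ be two solid tori as in (2), neither containing the other. Their boundaries are disjoint, so each contains the boundary of the other, and $M=U\cup U'$. The complement of $U'$ carries all of $G$ and lies in $U$. This makes $G$ cyclic, a contradiction.
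\end{proof}

Let $U$ be the largest solid torus as in (2), or a tubular neighborhood of $K$ if there is none. Let $h\in G$ be the class of its core, and let $w\ne0$ be the winding number of $K$ in $U$. The \emph{distinguished piece} $P$ is the JSJ piece adjacent to $U$ on the outside. If it is glued to itself, we shrink it slightly so that it is a submanifold. Let $n$ be the number of its orientation-preserving isometries if it is hyperbolic, and let $n=1$ if it is Seifert fibered.

The components of $\partial P$ other than $\partial U$ have type (1) or (3). We call the regions bounded by those of type (3) \emph{holes}. Let $N$ be the union of $P$, $U$ and the holes. Its boundary is incompressible in $M$, so $\pi_1(N)$ is a subgroup of $G$. Loops in a hole are trivial in $G$. Hence $\pi_1(P)\to\pi_1(N)$ is onto.

\begin{lem}\label{tree.lem}
Let $\phi_t$ be an ambient isotopy such that $\phi_1$ preserves $N$ and fixes $y\in N$. Then the trace $\tau$ of $y$ lies in $\pi_1(N,y)$, unless $M$ is a torus bundle and $N$ is a product neighborhood of a fiber.
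\end{lem}

\begin{proof}
Assume $N\ne M$. Let $\mathcal T$ be the tree dual to the preimage of $\partial N$ in the universal cover. It has no vertex of valence one. Indeed, if the boundary of a compact oriented $3$-manifold is a single torus, its inclusion is not injective on first homology, so it is not an isomorphism on fundamental groups.

Lift the isotopy, starting at the identity. Its end induces an automorphism $f$ of $\mathcal T$ that commutes with $G$. The vertex $v$ with stabilizer $\pi_1(N,y)$ satisfies $f(v)=\tau v$. Since $\mathcal T/G$ is finite, $f$ has bounded displacement, so it fixes every end of $\mathcal T$.

If $\mathcal T$ is not a line, then $f$ fixes the center of a triple of ends, and hence every ray from that center. So $f=\mathrm{id}$ and $\tau\in\pi_1(N,y)$. If $\mathcal T$ is a line and $f\neq\mathrm{id}$, then $f$ is a translation. As $G$ commutes with $f$, it also acts by translations. So each piece of $M$ cut along $\partial N$ has two boundary tori that carry its fundamental group. Each piece is therefore $T^2\times[0,1]$.
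\end{proof}

\begin{thm}\label{irr.thm}
For every knot $K$ in an irreducible manifold, $n\,I(K)\subset R(K)\subset I(K)$.
\end{thm}

\begin{proof}
Cover a loop of knots $a$ by an ambient isotopy. The JSJ decomposition is unique up to isotopy, so we may assume that $\phi_1$ preserves $U$, $P$ and $N$.

We first record an observation about the exceptional case of Lemma \ref{tree.lem}. There $G=\Z^2\rtimes_\mu\Z$ and $\pi_1(N)=\Z^2$. Write a trace as $\tau=ut^k$, with $u\in\Z^2$ and $t$ the generator of the second factor. If $\mu^k=1$, then $t^k$ is central in $G$. Applying Theorem \ref{center.thm} to $N$ and to $M$ then gives
\begin{equation}\label{flat.eq}
w(h\wedge\tau)=w(h\wedge u)+w(h\wedge t^k)\in R(K).
\end{equation}

\emph{Case 1: $P$ is hyperbolic.} After an isotopy preserving $U$ and $N$, the map $\phi_1^n$ is the identity on $P$. Let $c\subset\partial U$ be a longitude and let $\tau$ be the trace of a point of $c$. By Lemma \ref{solid.lem}, $n\sw(a)=w(h\wedge\tau)$. The element $\tau$ commutes with the image of $\pi_1(P)$, which is $\pi_1(N)$.

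If $\tau\in\pi_1(N)$, it is the orbit class of a circle action on $N$, by Theorem \ref{center.thm}. Under this action $K$ sweeps out $w(h\wedge\tau)$. Otherwise we are in the exceptional case with $\mu^k=1$, and \eqref{flat.eq} applies.

\emph{Case 2: $P$ is Seifert fibered.} We claim that the fiber is nontrivial in $G$. Otherwise it is the meridian of $U$, because $h$ has infinite order. Also, all other components of $\partial P$ are then compressible in $M$, so they bound holes and $N=M$. Thus $G$ is the quotient of $\pi_1(P)$ by the fiber and by the subgroups of those components. This quotient is the fundamental group of a $2$-orbifold with nonempty boundary, hence a free product of cyclic groups. That is impossible, which proves the claim.

It follows that there are no holes and that the Seifert fibration extends over $N$, with the core $c$ of $U$ as a fiber. The base orbifold $O$ of $N$ is Euclidean or hyperbolic. Since $w\ne0$, the map $\phi_1$ acts trivially on $H_1(U)$. After an isotopy supported in $U$ it fixes $c$ pointwise. So $\sw(a)=w(h\wedge\tau)$, where $\tau$ is the trace of a point of $c$ and commutes with $h$.

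Suppose $\tau\notin\pi_1(N)$. Then we are in the exceptional case, and $\mu^kh=h$ with $k\ne0$. If $\mu^k\ne1$, then $h$ spans the only line fixed by $\mu^k$, so $\mu h=\pm h$. The fibration of $P$ would then extend over $X$, although $X$ has a JSJ torus. Hence $\mu^k=1$, and \eqref{flat.eq} applies.

Now suppose $\tau\in\pi_1(N)$. If $c$ is an exceptional fiber, then $h$ acts on the universal cover of $O$ as a nontrivial rotation, and $\tau$ fixes its center. So $h$ and $\tau$ have nonzero powers in the fiber subgroup, and $h\wedge\tau=0$.

If $c$ is a regular fiber, then $h\wedge\tau$ is the class of the vertical torus over an orientation-preserving loop in $O'$, the complement of small disks around the cone points. This class depends only on the class of the loop in the first homology of $O'$ with coefficients in the orientation system. By Poincar\'e duality that group is $H^1(O',\partial O')$. So it is generated by two-sided simple closed curves. A neighborhood of the vertical torus over such a curve is $T^2\times[0,1]$, and $U$ can be isotoped into it as a neighborhood of a fiber. Under translation along the curve, $K$ sweeps out $\pm w$ times that torus. Hence $\sw(a)\in R(K)$.
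\end{proof}

\section{Simple and Nonsimple Knot Types}\label{simple.sec}

We use a theorem of Myers \cite{My}, combined with Thurston's hyperbolization theorem. In a compact, connected, oriented $3$-manifold with empty or toral boundary, every loop is homotopic to a knot with hyperbolic exterior.

\begin{thm}\label{iff.thm}
If $M=T^3$, or if $e$ vanishes on every class represented by a map of a torus, then all framed knot types are simple. Otherwise $\nu(K,V)=\infty$ for some knot $K$ with hyperbolic exterior.
\end{thm}

\begin{proof}
In $T^3$ every class in $H(K)$ is swept out by translations, so $I(K)=H(K)$. If $e$ vanishes on singular tori, then $\bar h_V=0$.

Now let $M\ne T^3$, and let $e$ be nonzero on $u:T^2\to M$. By Lemma \ref{framed.lem}, Theorem \ref{hyp.thm} and Myers' theorem, it is enough to find a free homotopy class of loops $K$ with $e(F(K))=0$ and $e(H(K))\ne0$. We read off $F(K)$ from Proposition \ref{flux.prop}.

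If $e$ is nonzero on a spherical class, take the trivial homotopy class. If $e$ vanishes on spherical classes and $M$ is not aspherical, take the restriction of $u$ to a circle factor.

Finally let $M$ be aspherical. Its fundamental group has cyclic center, generated by $z$. The homomorphism $\pi_1(T^2)\to\Z$ given by $x\mapsto e(u_*x\wedge z)$ has a primitive element $x$ in its kernel. Take $K$ in the class $u_*x$. Then $e(F(K))=0$ and $u_*[T^2]\in H(K)$.
\end{proof}

\begin{thm}\label{index.thm}
Let $M=\Sigma\times S^1$, where $\Sigma$ is a closed oriented surface of genus at least $2$. There is a knot $K$ such that, for each $m\in\{1,2,\dots,\infty\}$, some vector field $V$ has $\nu(K,V)=m$ and an Euler class that dominates $K$.
\end{thm}

\begin{proof}
Choose disjoint simple closed curves $l$ and $l'$ that belong to a basis of $H_1(\Sigma)$. Let $N$ be a product neighborhood of $l\times S^1$ disjoint from $l'\times S^1$. Choose $K\subset N$ homotopic in $N$ to a circle fiber and with hyperbolic exterior in $N$. That exterior is the distinguished piece, so $N$ is the submanifold of Section \ref{irr.sec}.

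By Lemma \ref{tree.lem}, every self-isotopy of $K$ has its trace in $\pi_1(N)$. Translations of $N$ realize all such traces. Thus $I(K)=\Z[l\times S^1]$. The fiber is central in $\pi_1(M)$, so $H(K)$ contains $[l'\times S^1]$.

Every even class is the Euler class of some $V^\perp$. Choose $V$ with $e(l'\times S^1)=2$, and with $e(l\times S^1)=2m$ if $m$ is finite and $e(l\times S^1)=0$ otherwise. Lemma \ref{framed.lem} gives $\nu(K,V)=m$, and the torus $l'\times S^1$ satisfies \eqref{dom.eq}.
\end{proof}

\section{Contact Structures with Large Euler Class}\label{contact.sec}

Fix $e$ and a link $A\subset M$, possibly empty. Let $\PP_A$ be the space of plane fields with Euler class $e$ that are tangent to $A$. Let $\CC_A\subset\PP_A$ be the subspace of contact structures.

Let $\zeta$ be the germ of a contact structure along the standard overtwisted disk $\Delta$. In this section an \emph{overtwisted disk} of a plane field $\eta$ is an orientation-preserving embedding $j$ of a neighborhood of $\Delta$ with $j^*\eta=\zeta$. Every overtwisted contact $3$-manifold has one \cite{E89}. By Gray's argument, cut off near the disk, an overtwisted disk of a contact structure extends to a continuous family of overtwisted disks of all nearby contact structures.

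\begin{lem}\label{slab.lem}
Let $S$ satisfy \eqref{dom.eq} and let $W$ be any open neighborhood of $S$. Then every $\xi\in\CC_A$ is overtwisted on $W\setminus A$.
\end{lem}

\begin{proof}
Suppose that $\xi$ is tight there, and put $m=\#(S\cap A)$. If $m=0$, Eliashberg's inequality \cite{E92} gives $|e(S)|\le\max\{0,-\chi(S)\}$, a contradiction.

Let $m>0$. In a small Darboux ball around each point of $S\cap A$, the link $A$ has a Legendrian meridian with $\operatorname{tb}=-1$ and $\operatorname{rot}=0$. Isotope $S$ in these balls so that it contains disks bounded by the meridians, each meeting $A$ once. Removing the disks leaves a surface $S'\subset W\setminus A$ with Legendrian boundary, and
$$\operatorname{tb}(\partial S')=-m,\qquad|\operatorname{rot}(\partial S')|=|e(S)|,\qquad\chi(S')=\chi(S)-m.$$
The inequality $\operatorname{tb}+|\operatorname{rot}|\le-\chi(S')$ of \cite{E92} now contradicts \eqref{dom.eq}.
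\end{proof}

\begin{lem}\label{extend.lem}
Let $\eta_p\in\PP_A$, $p\in D^q$, be a family that is contact for $p\in\partial D^q$. Let $B$ be a ball disjoint from $A$. Suppose that $\partial D^q$ is triangulated, and that each simplex $\rho$ carries a nonempty finite set $J(\rho)$ of continuous families, over $p\in\rho$, of pairwise disjoint overtwisted disks of $\eta_p$ in $M\setminus(A\cup B)$. Suppose also that the members of $J(\rho)$ restrict to members of $J(\rho')$ for every face $\rho'$ of $\rho$. Then the family is homotopic in $\PP_A$, relative to $\partial D^q$, to a family in $\CC_A$. If $q=0$, the result can be taken overtwisted in $B$.
\end{lem}

\begin{proof}
First we make all $\eta_p$ contact near $A$. Take oriented coordinates $(\theta,x,y)$ near a component $\{x=y=0\}$ of $A$. Along it, a defining form $\alpha_p$ equals $f_p(\theta)\,dx+g_p(\theta)\,dy$. Add $C(p)(f_py-g_px)\,d\theta$ to $\alpha_p$, cut off close to $A$. This keeps the planes along $A$ and increases the coefficient of $\alpha_p\wedge d\alpha_p$ there by $C(p)(f_p^2+g_p^2)$. Choose $C\ge0$ to vanish on $\partial D^q$ and to be large outside a small neighborhood of $\partial D^q$.

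Next, reparametrize so that the family is independent of $t$ on a collar $\partial D^q\times[0,1]$, with $t=0$ on the boundary. Let $D'$ be the closure of the complement of the collar. Since $D'$ is contractible, a homotopy supported in $B$ and fixed over $\partial D^q$ gives all $\eta_p$ with $p\in D'$ a common overtwisted disk $j_*$ in $B$.

Decompose $D^q$ into the cells $\rho\times\{0\}$, $\rho\times[0,1]$, $\rho\times\{1\}$ and $D'$. Assign to them the sets of disks $J(\rho)$, $J(\rho)$, $J(\rho)\cup\{j_*\}$ and $\{j_*\}$, respectively. Over each cell, the assigned disks are disjoint overtwisted disks of the given plane fields. They are also assigned to every face of that cell.

We make the family contact one cell at a time, in order of dimension, and leave it unchanged on the cells $\rho\times\{0\}$. Suppose that it is contact over the boundary of a cell. By isotopy extension, a family of diffeomorphisms supported away from $A$ makes the assigned disks independent of the point of the cell. Theorem \ref{eliashberg.thm} gives a homotopy to a contact family that is fixed over the boundary of the cell, near $A$, and near the assigned disks.

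This homotopy extends over the remaining cells, keeping the germs along $A$ and along their assigned disks, because those disks are among the ones just held fixed. After finitely many steps the whole family is contact.
\end{proof}

\begin{thm}\label{contact.thm}
If $e$ dominates $A$, then the inclusion $\CC_A\to\PP_A$ is a weak homotopy equivalence.
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma \ref{extend.lem} for an arbitrary map $(D^q,\partial D^q)\to(\PP_A,\CC_A)$. Choose $q+1$ parallel copies of the surface $S$ in \eqref{dom.eq}, with disjoint neighborhoods $W_0,\dots,W_q$. Take $B\subset W_q\setminus A$.

By Lemma \ref{slab.lem} and compactness there is $\epsilon>0$ such that, for each $i<q$, every subset of $\partial D^q$ of diameter less than $\epsilon$ carries a continuous family of overtwisted disks in $W_i\setminus A$. Choose a triangulation of $\partial D^q$ that is a barycentric subdivision and whose closed stars have diameter less than $\epsilon$. Its vertices can be colored by $0,\dots,q-1$ so that adjacent vertices have different colors. For a vertex $v$ of color $i$, choose a family $j_v$ of disks in $W_i\setminus A$ over the closed star of $v$.

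Subdivide barycentrically once more. A simplex $\rho$ of the new triangulation corresponds to a chain $\sigma_0\subset\dots\subset\sigma_k$ of old simplices. Let $J(\rho)$ consist of the families $j_v$ with $v$ a vertex of $\sigma_0$. They are defined over $\rho$ and lie in different sets $W_i$. Passing to a face of $\rho$ can only enlarge $\sigma_0$.
\end{proof}

\section{Applications to Legendrian Knot Theory}\label{leg.sec}

Fix a contact structure $\xi$ with Euler class $e$. Let $\KK$ be a component of the space of embeddings of a union of circles in $M$, and let $\Leg\subset\KK$ be the subspace of Legendrian embeddings.

Let $\mathcal H$ be the space of triples $(k,v_s,\eta_s)$, $s\in[0,1]$, such that
\begin{itemize}
\item $k\in\KK$;
\item $v_s$ is a smooth path of nowhere-zero vector fields along $k$ with $v_0=k'$;
\item $\eta_s$ is a smooth path of plane fields on $M$ with $\eta_0=\xi$ and $v_1$ tangent to $\eta_1$.
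\end{itemize}
The subspace where $\eta_s$ is constant is the space $\FLeg$ of formal Legendrian embeddings. Let $\mathcal F$ be the subspace where $v_s$ is constant. Let $\mathcal G\subset\mathcal F$ be the subspace where all $\eta_s$ are contact. The constant paths place $\Leg$ inside all of these spaces.

\begin{lem}\label{spaces.lem}
The inclusions $\FLeg\subset\mathcal H$, $\mathcal F\subset\mathcal H$ and $\Leg\subset\mathcal G$ are weak homotopy equivalences. The pair $(\mathcal F,\mathcal G)$ is locally trivial over $\KK$. Its fibers over $K$ are the homotopy fibers at $\xi$ of $\PP_K\to\PP_\emptyset$ and of $\CC_K\to\CC_\emptyset$.
\end{lem}

\begin{proof}
Forgetting $v_s$ is a fibration of $\mathcal H$ over the space of pairs $(k,\eta_s)$. That space deformation retracts to $\KK$ by shrinking paths, and the part of $\mathcal H$ over $\KK$ is $\FLeg$. Forgetting $\eta_s$ gives the same argument for $\mathcal F$.

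For $(k,\eta_s)\in\mathcal G$, Gray's theorem gives an ambient isotopy $\psi_s$ with $(\psi_s)_*\xi=\eta_s$. It depends continuously on the path and is constant when the path is. The homotopy $(\psi_{1-t}\psi_1^{-1}k,\;\eta_{(1-t)s})$ deformation retracts $\mathcal G$ to $\Leg$.

An ambient isotopy $\phi_s$ acts on $(\mathcal F,\mathcal G)$ by $(k,\eta_s)\mapsto(\phi_1k,(\phi_s)_*\eta_s)$. So isotopy extension provides local trivializations. The description of the fibers is the definition.
\end{proof}

\begin{thm}\label{full.thm}
If $e$ dominates $\KK$, then the inclusion of $\Leg$ into the space of $V$-transverse embeddings in $\KK$ is a weak homotopy equivalence.
\end{thm}

\begin{proof}
Let $K\in\KK$. A class that dominates $K$ also dominates the empty link. So Theorem \ref{contact.thm} applies to $A=K$ and to $A=\emptyset$. By Lemma \ref{spaces.lem}, the inclusion $\mathcal G\subset\mathcal F$ is a weak equivalence on fibers, hence a weak equivalence. Therefore so is $\Leg\subset\FLeg$. Now apply Theorem \ref{directed.thm}.
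\end{proof}

\begin{thm}\label{loose.thm}
If $e$ dominates the empty link, then every $V$-transverse isotopy class of knots contains exactly one Legendrian isotopy class of loose knots. The hypothesis holds if some framed knot type is nonsimple.
\end{thm}

\begin{proof}
By Theorem \ref{directed.thm} and Lemma \ref{spaces.lem}, $V$-transverse isotopy classes in $\KK$ correspond to components of $\mathcal F$, and Legendrian isotopy classes to components of $\mathcal G$. A point $(K,\eta_s)\in\mathcal G$ represents a loose knot exactly when $\eta_1$ is overtwisted on $M\setminus K$.

\emph{Existence.} Let $(K,\eta_s)\in\mathcal F$. By Lemma \ref{extend.lem} with $q=0$, we may assume that $\eta_1$ is contact and overtwisted on $M\setminus K$. By Theorem \ref{contact.thm} with $A=\emptyset$, the path $\eta_s$ is homotopic relative to its ends to a path of contact structures.

\emph{Uniqueness.} Join two loose points of $\mathcal G$ by a path in $\mathcal F$. Using local triviality, we may assume that the path lies in the fiber over one knot $K$. It is then a square $\eta_{s,t}$ of plane fields. Its sides $s=0$, $t=0$ and $t=1$ are contact, and its side $s=1$ is a path in $\PP_K$.

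The two ends of that side have overtwisted disks in $M\setminus K$. Choose a ball $B$ disjoint from both disks and from $K$. By Lemma \ref{extend.lem} with $q=1$, the side can be moved into $\CC_K$ relative to its ends. The whole boundary of the square is now contact. By Theorem \ref{contact.thm} with $A=\emptyset$, it bounds a square of contact structures. This is a path in $\mathcal G$.

Finally, if some type is nonsimple, then $e$ is nonzero on a class represented by a map of a torus. By Gabai's theorem on the singular Thurston norm \cite{Ga83}, that class is represented by a union of embedded spheres and tori. One of them satisfies \eqref{dom.eq} with $A=\emptyset$.
\end{proof}

\begin{cor}\label{count.cor}
Let $L$ be a Legendrian knot. Consider the Legendrian isotopy classes that share its framed isotopy class and its homotopy class of Legendrian immersions. If $e$ dominates the empty link, then exactly $\nu(L,V)$ of them are loose. If $e$ dominates $L$, there are no others.
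\end{cor}

\begin{proof}
By Theorem \ref{immersion.thm}, two Legendrian knots are homotopic as Legendrian immersions exactly when they are homotopic as $V$-transverse immersions. Apply Theorems \ref{loose.thm} and \ref{full.thm}.
\end{proof}

Corollary 6 follows from this and Theorem \ref{index.thm}, because every plane field is homotopic to a contact structure.

\begin{cor}\label{type.cor}
Suppose that $M$ and the exterior $X$ of the knot $K$ are hyperbolic, and that $e$ dominates $K$. Then each component of the space of Legendrian embeddings smoothly isotopic to $K$ is weakly homotopy equivalent to $S^1\times S^1\times\Omega S^2\times\Omega^2_0S^2$.
\end{cor}

\begin{proof}
The identity component $\Diff_0(M)$ is contractible \cite{Ga01}. The stabilizer in it of the oriented submanifold $K$ is weakly equivalent to a union of components of $\Diff(X)$. Each of these is contractible \cite{Ha76} and contains an isometry. Such an isometry extends to a periodic element of $\Diff_0(M)$, which is trivial by a theorem of Borel \cite{CR}. So the stabilizer is weakly contractible, and $\KK$ is weakly equivalent to the circle of rotated parametrizations of $K$.

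Hence $\FLeg$ is weakly equivalent to the product of $S^1$ with its fiber over $K$. This fiber is the homotopy fiber of the null-homotopic map of free loop spaces $LS^1\to LS^2$. It is therefore
$$LS^1\times\Omega LS^2\simeq\Z\times S^1\times\Omega S^2\times\Omega^2S^2.$$
By the proof of Theorem \ref{full.thm}, $\Leg\subset\FLeg$ is a weak equivalence.
\end{proof}

\section{Appendix: $h$-principles}\label{appendix.sec}

\subsection*{Overtwisted contact structures}

\begin{thm}[Eliashberg \cite{E89}; see also \cite{BEM}]\label{eliashberg.thm}
Let $C\subset M$ be a closed set with connected complement. Let $\eta_p$, $p\in D^q$, be plane fields that are contact near $C$ for all $p$ and contact on $M$ for $p\in\partial D^q$. Suppose that they have a common overtwisted disk disjoint from $C$. Then the family is homotopic to a family of contact structures, by a homotopy that is fixed over $\partial D^q$, near $C$, and near the disk.
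\end{thm}

\subsection*{Directed embeddings}
Let $\mathcal D$ be the space of pairs $(k,v_s)$, where $k\in\KK$ and $v_s$ is a path of nowhere-zero vector fields along $k$ from $k'$ to a field that is nowhere parallel to $V$. The inclusion $\FLeg\subset\mathcal D$ is a weak homotopy equivalence, because $T_xM\setminus\mathbb RV_x$ deformation retracts to $\xi_x\setminus0$. The complement of a line through the origin of $\mathbb R^3$ omits at most one point of each affine plane that misses the origin. So Gromov's parametric theorem on directed embeddings applies.

\begin{thm}[Gromov \cite{Gr}; see {\cite[Section 19.4]{EM}}]\label{directed.thm}
The inclusion of the space of $V$-transverse embeddings in $\KK$ into $\mathcal D$ is a weak homotopy equivalence.
\end{thm}

\subsection*{Legendrian immersions}

\begin{thm}[Gromov \cite{Gr}]\label{immersion.thm}
Two Legendrian immersions of $S^1$ are homotopic through Legendrian immersions if and only if their velocities define freely homotopic loops in the unit circle bundle of $\xi$.
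\end{thm}

A $V$-transverse homotopy provides such a free homotopy, by projecting its velocities to $\xi$.

\begin{thebibliography}{99}

\bibitem{BP} {\bf R.~Benedetti, C.~Petronio} {\it Combed 3-manifolds with concave boundary, framed links, and pseudo-Legendrian links,} J. Knot Theory Ramifications {\bf 10} (2001), 1--35.

\bibitem{BEM} {\bf M.~S.~Borman, Ya.~Eliashberg, E.~Murphy} {\it Existence and classification of overtwisted contact structures in all dimensions,} Acta Math. {\bf 215} (2015), 281--361.

\bibitem{BG} {\bf R.~Budney, D.~Gabai} {\it Knotted 3-balls in $S^4$,} arXiv:1912.09029.

\bibitem{CC} {\bf P.~Cahn, V.~Chernov} {\it Loose Legendrian and pseudo-Legendrian knots in 3-manifolds,} arXiv:1405.5725.

\bibitem{CCS} {\bf P.~Cahn, V.~Chernov, R.~Sadykov} {\it The number of framings of a knot in a 3-manifold,} arXiv:1404.5851.

\bibitem{CJ} {\bf A.~Casson, D.~Jungreis} {\it Convergence groups and Seifert fibered 3-manifolds,} Invent. Math. {\bf 118} (1994), 441--456.

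\bibitem{Ca} {\bf A.~Cavallo} {\it On loose Legendrian knots in rational homology spheres,} arXiv:1707.04872.

\bibitem{CR} {\bf P.~Conner, F.~Raymond} {\it Manifolds with few periodic homeomorphisms,} Lecture Notes in Math. {\bf 299}, Springer (1972), 1--75.

\bibitem{DG} {\bf F.~Ding, H.~Geiges} {\it Handle moves in contact surgery diagrams,} J. Topology {\bf 2} (2009), 105--122.

\bibitem{Dy} {\bf K.~Dymara} {\it Legendrian knots in overtwisted contact structures,} arXiv:math/0410122.

\bibitem{E89} {\bf Ya.~Eliashberg} {\it Classification of overtwisted contact structures on 3-manifolds,} Invent. Math. {\bf 98} (1989), 623--637.

\bibitem{E92} {\bf Ya.~Eliashberg} {\it Contact 3-manifolds twenty years since J.~Martinet's work,} Ann. Inst. Fourier {\bf 42} (1992), 165--192.

\bibitem{EM} {\bf Ya.~Eliashberg, N.~Mishachev} {\it Introduction to the $h$-Principle,} Grad. Stud. Math. {\bf 48}, Amer. Math. Soc. (2002).

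\bibitem{Et} {\bf J.~Etnyre} {\it On knots in overtwisted contact structures,} Quantum Topol. {\bf 4} (2013), 229--264.

\bibitem{FFPS} {\bf D.~Farias, E.~Fern\'andez, F.~Presas, G.~S\'anchez-Arellano} {\it Convex disks with Legendrian boundary in overtwisted contact 3-manifolds,} arXiv:2501.09232.

\bibitem{Fe} {\bf E.~Fern\'andez} {\it Strongly overtwisted contact 3-manifolds,} arXiv:2402.08204.

\bibitem{Ga83} {\bf D.~Gabai} {\it Foliations and the topology of 3-manifolds,} J. Differential Geom. {\bf 18} (1983), 445--503.

\bibitem{Ga92} {\bf D.~Gabai} {\it Convergence groups are Fuchsian groups,} Ann. of Math. {\bf 136} (1992), 447--510.

\bibitem{Ga01} {\bf D.~Gabai} {\it The Smale conjecture for h yperbolic 3-manifolds,} J. Differential Geom. {\bf 58} (2001), 113--149.

\bibitem{Gr} {\bf M.~Gromov} {\it Partial Differential Relations,} Springer (1986).

\bibitem{Ha76} {\bf A.~Hatcher} {\it Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds,} Topology {\bf 15} (1976), 343--347; and {\it A proof of the Smale conjecture,} Ann. of Math. {\bf 117} (1983), 553--607.

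\bibitem{Ha99} {\bf A.~Hatcher} {\it Spaces of knots,} arXiv:math/9909095.

\bibitem{Ja} {\bf W.~Jaco} {\it Lectures on Three-Manifold Topology,} CBMS Regional Conf. Ser. in Math. {\bf 43}, Amer. Math. Soc. (1980).

\bibitem{My} {\bf R.~Myers} {\it Excellent 1-manifolds in compact 3-manifolds,} Topology Appl. {\bf 49} (1993), 115--127.

\bibitem{Ta} {\bf J.~Taylor} {\it Relative h-principle and contact geometry,} arXiv:2210.03185.

\bibitem{Vo} {\bf T.~Vogel} {\it Non-loose unknots, overtwisted discs, and the contact mapping class group of $S^3$,} Geom. Funct. Anal. {\bf 28} (2018), 228--288.

\bibitem{Wa67} {\bf F.~Waldhausen} {\it Gruppen mit Zentrum und 3-Mannigfaltigkeiten,} Topology {\bf 6} (1967), 505--517.

\bibitem{Wa68} {\bf F.~Waldhausen} {\it On irreducible 3-manifolds which are sufficiently large,} Ann. of Math. {\bf 87} (1968), 56--88.

\end{thebibliography}
\end{document}
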